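\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CPA}{\mathrm{CPA}_{\mathrm{cube}}}
\newcommand{\MAs}{\mathrm{MA}(\sigma\text{-}\mathrm{centered})}

\begin{document}

\title[Erd\H{o}s's conjecture on connected subsets]{Erd\H{o}s's conjecture on connected subsets is independent of ZFC}
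\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erd\H{o}s conjectured in 1944 that every non-degenerate connected separable metrizable space has a non-degenerate connected subset whose complement has size $\cccc$. In 1958, Rudin refuted this under the Continuum Hypothesis. Using perfect independent families, we show that the conjecture holds in the iterated Sacks model, so that it is independent of ZFC. The same method proves the conjecture in ZFC for spaces that contain a Cantor set. Finally, under Martin's Axiom for $\sigma$-centered posets and the negation of the Continuum Hypothesis, we show that the complement can always be made uncountable.
\end{abstract}

\maketitle

All spaces in this paper are separable and metrizable, and a space is \emph{non-degenerate} if it has more than one point. In \cite{erdos}, Erd\H{o}s showed that every non-degenerate connected space $M$ has a non-degenerate connected subset $N$ such that $M\setminus N$ is infinite. He proposed that one can always have $|M\setminus N|=\cccc$. We will call this statement \emph{Erd\H{o}s's conjecture}.

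Assuming $\CH$, Rudin constructed a non-degenerate connected subset of the plane in which every non-degenerate connected subset has countable complement (see \cite{rudin}). Later, under $\CH$ or Martin's Axiom, Gruenhage obtained non-metrizable topologies whose non-degenerate connected sets are exactly the cofinite ones (see \cite{gruenhage}). To our knowledge, it has remained open whether a set like Rudin's exists in ZFC, and whether ZFC refutes the conjecture at all. We will show that both answers are negative.

In Sections 2 and 3, we will introduce independent families of subsets of a connected space, and show that only countably many members of such a family can disconnect the space (see Theorem \ref{criterion}). In Section 4, this will give the conjecture in ZFC for spaces that contain a Cantor set (see Corollary \ref{analytic}).

Section 5 contains the main result: Erd\H{o}s's conjecture holds in the iterated Sacks model, hence it is independent of ZFC (see Theorem \ref{main} and Corollary \ref{independence}). In Section 6, we will show that $\MAs+\neg\CH$ already rules out sets like Rudin's (see Corollary \ref{norudin}).

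Our approach has a parallel in the work of Medini and Milovich on ultrafilters. To apply what they call Kunen's closed embedding trick, they first produce a perfect set of mutually independent objects, for instance by a category argument in the Vietoris hyperspace, and then select from it (see Lemma 7 and Theorem 8 in \cite{medinimilovich}). We will do the same with candidates for the set $M\setminus N$ in place of subsets of $\omega$.

We begin by disposing of an easy case. Following Swingle \cite{swingle}, a non-degenerate connected space is \emph{widely connected} if all its non-degenerate connected subsets are dense.

\begin{proposition}\label{easy}
Let $M$ be a non-degenerate connected space. Then every non-empty open subset of $M$ has size $\cccc$. In particular, if $M$ is not widely connected then Erd\H{o}s's conjecture holds for $M$.
\end{proposition}
\begin{proof}
Let $d$ be a compatible metric and let $x,y\in M$ be distinct. By connectedness, $d(x,\cdot)$ takes every value between $0$ and $d(x,y)$. So every ball around $x$ has at least $\cccc$ points, while $|M|\leq\cccc$ by separability. For the second statement, let $N$ be any non-degenerate connected subset that is not dense.
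\end{proof}

\section{Notation and Terminology}

We follow \cite{engelking} for topology, \cite{jech} for set theory and \cite{kechris} for descriptive set theory. Countable means at most countable. A \emph{Cantor set} is a homeomorphic copy of $2^\omega$. We write $K(2^\omega)$ for the space of non-empty compact subsets of $2^\omega$ with the Vietoris topology.

From now on, $M$ denotes a widely connected space. The closure $\cl(W)$ and the boundary $\partial W$ of a set $W\subseteq M$ are always taken in $M$. We will say that $A\subseteq M$ is \emph{removable} if $M\setminus A$ is non-degenerate and connected. By Proposition \ref{easy}, Erd\H{o}s's conjecture says exactly that every such $M$ has a removable subset of size $\cccc$.

Fix a point $a\in M$ and a compatible metric $d$. For $n\in\omega$, set
$$
Y_n=\{x\in M:d(x,a)\geq 2^{-n}\}.
$$
These are proper closed subsets of $M$, and they increase to $M\setminus\{a\}$. We are free to multiply $d$ by a constant. So, given $X\subseteq M$ of size $\cccc$, we can arrange that $|X\cap Y_0|=\cccc$, because $\cccc$ has uncountable cofinality. Likewise, if $M$ contains a Cantor set, we can arrange that $Y_0$ contains one.

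A non-degenerate proper closed subset $P$ of $M$ is not dense, hence not connected. For each such $P$, fix a partition $P=P^0\cup P^1$ into non-empty closed sets. We will call $P^0$ and $P^1$ the \emph{halves} of $P$.

Given $x\in Y_n$, define closed sets $Y_n(x,\xi)$ by recursion on the ordinal $\xi$. Start with $Y_n(x,0)=Y_n$ and take intersections at limit stages. Let $Y_n(x,\xi+1)$ be the half of $Y_n(x,\xi)$ that contains $x$ if $Y_n(x,\xi)$ is non-degenerate, and let it be $\{x\}$ otherwise. The sets of the form $Y_n(x,\xi)$ are the \emph{pieces} of $Y_n$. This is a binary version of the classical iteration of quasi-components.

\section{Basic properties}

In this section, we collect what we need to know about pieces.

\begin{lemma}\label{pieces}
The following hold for every $n\in\omega$.
\begin{enumerate}
\item\label{chain} The pieces of $Y_n$ that contain a given $x\in Y_n$ are exactly the sets $Y_n(x,\xi)$. They form a countable chain whose least element is $\{x\}$.
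\item\label{delta} For every non-degenerate $E\subseteq Y_n$ there is exactly one piece of $Y_n$ that contains $E$ and both of whose halves meet $E$.
\item\label{disjoint} Any two disjoint pieces of $Y_n$ lie in opposite halves of some piece of $Y_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\in Y_n(y,\xi)$, then $Y_n(x,\eta)=Y_n(y,\eta)$ for every $\eta\leq\xi$, by induction on $\eta$. The sets $Y_n(x,\xi)$ decrease strictly until they reach $\{x\}$, and this takes countably many steps because $M$ is second-countable. This proves (\ref{chain}).

For (\ref{delta}), fix $x\in E$. By (\ref{chain}), a piece is as required if and only if it has the form $Y_n(x,\eta)$, where $E\subseteq Y_n(x,\eta)$ and $E\nsubseteq Y_n(x,\eta+1)$. There is exactly one such $\eta$, since the least $\xi$ with $E\nsubseteq Y_n(x,\xi)$ is a successor.

For (\ref{disjoint}), let $P$ and $P'$ be disjoint pieces, and let $Q$ be the piece given by (\ref{delta}) for $E=P\cup P'$. Both $P$ and $P'$ are properly contained in $Q$, so each of them lies in a half of $Q$ by (\ref{chain}). These halves are distinct by the choice of $Q$.
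\end{proof}

We will denote the piece given by Lemma \ref{pieces}(\ref{delta}) by $\Delta_n(E)$, and write $\Delta_n(x,y)$ for $\Delta_n(\{x,y\})$. Thus a piece $P$ of $Y_n$ is equal to $\Delta_n(x,y)$ precisely when $x$ and $y$ lie in opposite halves of $P$. We will also use the following trivial remark.
\begin{itemize}
\item[$(\ast)$] If $E,E'\subseteq Y_n$ are disjoint and non-empty, then some $x\in E$ and some $y\in E'$ lie in opposite halves of $\Delta_n(E\cup E')$.
\end{itemize}

Although a piece need not be relatively open in $Y_n$, it cannot contain the boundary of a small open set without containing the set itself.

\begin{lemma}\label{trap}
Let $W$ be an open subset of $M$ with $W\subseteq Y_n$. If $P$ is a piece of $Y_n$ and $\partial W\subseteq P$, then $\cl(W)\subseteq P$.
\end{lemma}
\begin{proof}
Write $P=Y_n(x,\xi)$. We will show that $\cl(W)\subseteq Y_n(x,\eta)$ by induction on $\eta\leq\xi$. Only the successor step needs an argument. Assume that the claim holds for some $\eta<\xi$, and consider the closed set $H=Y_n(x,\eta)\setminus Y_n(x,\eta+1)$. Since $H$ misses $P\supseteq\partial W$, we have
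$$
\cl(W)\cap H=W\cap H=W\setminus Y_n(x,\eta+1).
$$
This set is therefore clopen in $M$. It does not contain $a$, so it is empty.
\end{proof}

The last lemma of this section is where the failure of $\CH$ enters.

\begin{lemma}\label{fodor}
Let $X\subseteq Y_0$ have size at least $\omega_2$. Then there exists $S\subseteq X$ of size $\omega_2$ such that
$$
\PP_n=\{\Delta_n(x,y):x,y\in S\textrm{ and }x\neq y\}
$$
is countable for every $n\in\omega$.
\end{lemma}
\begin{proof}
Choose distinct $x_\gamma\in X$ for $\gamma\in\omega_2$. Let $\gamma\in\omega_2$ have cofinality $\omega_1$. By Lemma \ref{pieces}(\ref{chain}), there is a countable $D_\gamma\subseteq\gamma$ with the following property: whenever a piece of some $Y_n$ contains $x_\gamma$ and meets $\{x_\delta:\delta<\gamma\}$, it meets $\{x_\delta:\delta\in D_\gamma\}$.

Since $D_\gamma$ is bounded in $\gamma$, Fodor's lemma gives $\mu\in\omega_2$ such that $D_\gamma\subseteq\mu$ for $\omega_2$ many $\gamma$. Write $\mu$ as the union of a non-decreasing $\omega_1$-sequence of countable sets. Each countable subset of $\mu$ lies in one of them. Hence there are a countable $D\subseteq\mu$ and a set $\Gamma$ of size $\omega_2$ such that $D_\gamma\subseteq D$ for every $\gamma\in\Gamma$.

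Set $S=\{x_\gamma:\gamma\in\Gamma\}$. If $\delta<\gamma$ are in $\Gamma$, then $\Delta_n(x_\delta,x_\gamma)$ meets the countable set $\{x_\varepsilon:\varepsilon\in D\}$. By Lemma \ref{pieces}(\ref{chain}), only countably many pieces do so.
\end{proof}

\section{Independent families}

\begin{definition}
Two disjoint sets $A,A'\subseteq Y_n$ are \emph{finitely split in $Y_n$} if the set $\{\Delta_n(x,y):x\in A\textrm{ and }y\in A'\}$ is finite. A family $\Aa$ of pairwise disjoint subsets of $Y_0$ is \emph{independent} if any two distinct members of $\Aa$ are finitely split in $Y_n$ for infinitely many $n$.
\end{definition}

The next theorem holds in ZFC, and the rest of the paper consists of applications of it. The point is that two disconnections of $M$ along finitely split sets can be patched into a disconnection of $M$ itself.

\begin{theorem}\label{criterion}
All but countably many members of an independent family are removable.
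\end{theorem}
\begin{proof}
Let $\Aa$ be an independent family, and fix a countable dense $B\subseteq M$. Suppose that $A\in\Aa$ is not removable. The set $M\setminus A$ contains a neighborhood of $a$, so it is non-degenerate, hence disconnected. Separated subsets of a metrizable space have disjoint open neighborhoods. So there are a closed set $F_A\subseteq A$ and a continuous surjection $f_A:M\setminus F_A\longrightarrow 2$. We can assume that $f_A(a)=0$. Choose $b_A\in B$ such that $f_A(b_A)=1$. It will be enough to show that $A\mapsto b_A$ is injective.

Suppose that $A\neq A'$ and $b_A=b_{A'}=b$. Write $F,f$ for $F_A,f_A$ and $F',f'$ for $F_{A'},f_{A'}$. Both $f$ and $f'$ vanish on a neighborhood of $a$. By independence, we can fix $n$ such that both vanish on $M\setminus Y_n$, while $F$ and $F'$ are finitely split in $Y_n$. Define
$$
W=\{x\in M\setminus(F\cup F'):f(x)\neq f'(x)\}.
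$$
Then $W$ is open, $W\subseteq Y_n$ and $\partial W\subseteq F\cup F'$. By Lemma \ref{keysplit}, there is a partition $\cl(W)=H\cup H'$ into closed sets such that $H\cap F'=\varnothing$ and $H'\cap F=\varnothing$.

Consider the open sets
$$
O=M\setminus(F\cup H)\quad\textrm{and}\quad O'=M\setminus(F'\cup H').
$$
They cover $M$, because $F\cup H$ and $F'\cup H'$ are disjoint. Their intersection is $M\setminus(F\cup F'\cup\cl(W))$, where $f$ and $f'$ agree. Therefore
$$
h=(f\upharpoonright O)\cup(f'\upharpoonright O')
$$
is a continuous function from $M$ to $2$. But $h(a)=0$ and $h(b)=1$, which is impossible because $M$ is connected.
\end{proof}

\begin{lemma}\label{keysplit}
Let $F,F'\subseteq Y_n$ be disjoint and finitely split in $Y_n$. Let $W$ be an open subset of $M$ such that $W\subseteq Y_n\setminus(F\cup F')$ and $\partial W\subseteq F\cup F'$. Then $\cl(W)$ is the union of two disjoint closed sets $H$ and $H'$ such that $H\cap F'=\varnothing$ and $H'\cap F=\varnothing$.
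\end{lemma}
\begin{proof}
Set $E=F\cap\cl(W)$ and $E'=F'\cap\cl(W)$, so that $\partial W=E\cup E'$. We will use induction on the size of the finite set
$$
\Sigma(W)=\{\Delta_n(x,y):x\in E\textrm{ and }y\in E'\}.
$$
If $\Sigma(W)$ is empty, then so is $E$ or $E'$, and we can take one of $H,H'$ to be $\cl(W)$ and the other to be empty.

Otherwise, let $P=\Delta_n(\partial W)$. Then $P\in\Sigma(W)$ by $(\ast)$, and $\cl(W)\subseteq P$ by Lemma \ref{trap}. For $i\in 2$, set $W_i=W\cap P^i=W\setminus P^{1-i}$. Each $W_i$ is open, with
$$
\cl(W_i)=\cl(W)\cap P^i\quad\textrm{and}\quad\partial W_i=\partial W\cap P^i.
$$
Since $\Delta_n(x,y)\neq P$ for distinct $x,y\in P^i$, we see that $\Sigma(W_i)\subseteq\Sigma(W)\setminus\{P\}$. So the inductive hypothesis gives a suitable partition $\cl(W_i)=H_i\cup H'_i$ for each $i\in 2$. Take $H=H_0\cup H_1$ and $H'=H'_0\cup H'_1$.
\end{proof}

\section{Spaces that contain a Cantor set}

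If a completely metrizable connected space cannot be disconnected by a countable set, then its Bernstein subsets are connected. Lipham used this to analyze his completely metrizable widely connected set (see Sections 6 and 7 of \cite{lipham}). The following result needs no assumption on countable sets, and it is a model for the next section.

\begin{theorem}\label{cantor}
If $M$ contains a Cantor set, then $M$ contains a removable Cantor set.
\end{theorem}
\begin{proof}
We can assume that $Y_0$ contains a Cantor set $K_\varnothing$. We will construct Cantor sets $K_s$ for $s\in{}^{<\omega}2$ such that the following conditions hold for every $n\geq 1$.
\begin{enumerate}
\item If $s\in{}^n2$, then $K_s\subseteq K_{s\upharpoonright(n-1)}$ and $K_s$ has diameter at most $2^{-n}$.
\item\label{opposite} If $s,t\in{}^n2$ are distinct, then $K_s$ and $K_t$ lie in opposite halves of a piece of $Y_n$.
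\end{enumerate}
At stage $n$, first choose pairwise disjoint Cantor sets that satisfy the first condition. Then go through the pairs $\{s,t\}$ one at a time. By $(\ast)$, one half of $\Delta_n(K_s\cup K_t)$ meets $K_s$ and the other meets $K_t$. Replace $K_s$ and $K_t$ by these intersections. They are relatively clopen in the old sets, so they are again Cantor sets.

Let $g:2^\omega\longrightarrow Y_0$ be the embedding determined by $g(x)\in\bigcap_{n\in\omega}K_{x\upharpoonright n}$. Let $C,C'\subseteq 2^\omega$ be disjoint compact sets. For all large $n$, no $s\in{}^n2$ has extensions in both $C$ and $C'$. By condition (\ref{opposite}), the sets $g[C]$ and $g[C']$ are then finitely split in $Y_n$. So $g$ maps any partition of $2^\omega$ into $\cccc$ Cantor sets to an independent family, and Theorem \ref{criterion} applies.
\end{proof}

Since uncountable analytic sets contain Cantor sets (see Theorem 29.1 in \cite{kechris}), Proposition \ref{easy} and Theorem \ref{cantor} give the following.

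\begin{corollary}\label{analytic}
Erd\H{o}s's conjecture holds for every connected space that contains a Cantor set. In particular, it holds for every non-degenerate connected analytic space.
\end{corollary}

\section{A conjecture of Erd\H{o}s}

We will use the Covering Property Axiom of Ciesielski and Pawlikowski in its weakest form (see Chapter 1 of \cite{cpa}). A \emph{cube} is a subset of $(2^\omega)^\omega$ of the form $\prod_{k\in\omega}C_k$, where each $C_k$ is a Cantor set. A family $\EE$ of Cantor sets in a Polish space $Z$ is \emph{cube-dense} if for every cube $C$ and every continuous injection $f:C\longrightarrow Z$ there is a cube $C'\subseteq C$ with $f[C']\in\EE$. The axiom $\CPA$ is the conjunction of the following statements.
\begin{itemize}
\item $\cccc=\omega_2$.
\item For every Polish space $Z$ and every cube-dense family $\EE$ of Cantor sets in $Z$, there is $\EE_0\subseteq\EE$ such that $|\EE_0|\leq\omega_1$ and $|Z\setminus\bigcup\EE_0|\leq\omega_1$.
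\end{itemize}
This axiom holds in the iterated Sacks model (see Chapter 7 of \cite{cpa}), so it is consistent if ZFC is.

\begin{theorem}\label{main}
Assume $\CPA$. Then every $X\subseteq M$ of size $\cccc$ has a removable subset of size $\cccc$.
\end{theorem}
\begin{proof}
We can assume that $X\subseteq Y_0$. Let $S$ and $\PP_n$ for $n\in\omega$ be given by Lemma \ref{fodor}, and note that $|S|=\omega_2=\cccc$. The set
$$
I=\{(n,P,i):n\in\omega,\ P\in\PP_n,\ i\in 2\}
$$
is countable, so $Z=2^I$ is Polish. Define $e:S\longrightarrow Z$ by declaring $e(x)(n,P,i)=1$ if and only if $x\in P^i$. For $n\in\omega$ and $P\in\PP_n$, consider the open set
$$
O_{n,P}=\{(z,z')\in Z\times Z:z(n,P,i)=z'(n,P,1-i)=1\textrm{ for some }i\in 2\}.
$$
For all $x,y\in S$, we have
\begin{equation}\label{code}
(e(x),e(y))\in O_{n,P}\quad\textrm{if and only if}\quad x\neq y\textrm{ and }P=\Delta_n(x,y).
\end{equation}
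Set $G_n=\bigcup_{P\in\PP_n}O_{n,P}$. By (\ref{code}), we have $(e(x),e(y))\in G_n$ exactly when $x\neq y$. In particular, $e$ is injective.

Apply Lemma \ref{keycube} with $T=e[S]$ to get compact sets $K_t$ for $t\in 2^\omega$, and let $A_t=e^{-1}[K_t]$. Each $A_t$ is a subset of $X$ of size $\cccc$. Fix $t\neq u$ and $n\in\omega$. The compact set $K_t\times K_u$ is contained in $G_n$, so it is covered by finitely many of the sets $O_{n,P}$. By (\ref{code}), the sets $A_t$ and $A_u$ are disjoint and finitely split in $Y_n$.

Thus $\{A_t:t\in 2^\omega\}$ is an uncountable independent family. By Theorem \ref{criterion}, some $A_t$ is removable.
\end{proof}

The next lemma is related to Miller's theorem that, in the Sacks model, every set of reals of size $\cccc$ maps continuously onto $[0,1]$ (see \cite{miller}). The first paragraph of its proof is the way in which \cite{cpa} derives such results from $\CPA$. The rest resembles the third proof of Lemma 7 in \cite{medinimilovich}.

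Like that proof, it relies on the theorem of Mycielski and Kuratowski (see Theorem 19.1 in \cite{kechris}). This says that if $\KK$ is a non-empty Polish space with no isolated points and $R_i\subseteq\KK^{n_i}$ is comeager for each $i\in\omega$, then there is a Cantor set in $\KK$ all of whose injective $n_i$-tuples belong to $R_i$, for every $i$.

\begin{lemma}\label{keycube}
Assume $\CPA$. Let $T$ be a subset of size $\cccc$ of a Polish space $Z$. For $n\in\omega$, let $G_n$ be an open subset of $Z\times Z$ that contains all pairs of distinct points of $T$. Then there are compact sets $K_t\subseteq Z$ for $t\in 2^\omega$ such that $|K_t\cap T|=\cccc$ for every $t$, and $K_t\times K_u\subseteq G_n$ whenever $t\neq u$ and $n\in\omega$.
\end{lemma}
\begin{proof}
Let $\EE$ be the family of all Cantor sets in $Z$ that contain at most $\omega_1$ points of $T$. If $\EE$ were cube-dense, then $\CPA$ would give $|T|\leq\omega_1$. So there are a cube $C$ and a continuous injection $f:C\longrightarrow Z$ such that $|f[C']\cap T|=\cccc$ for every cube $C'\subseteq C$. Identifying each factor of $C$ with $2^\omega$, we can assume that $C=(2^\omega)^\omega$.

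Every non-empty open subset of $C$ contains a cube, so its image contains infinitely many points of $T$. It follows that each
$$
G'_n=(f\times f)^{-1}[G_n]
$$
is dense and open in $C\times C$.

Let $\KK=K(2^\omega)^\omega$, which is a Polish space with no isolated points. For $p\in\KK$, write $[p]=\prod_{k\in\omega}p(k)$. The set of all $p$ such that $[p]$ is a cube is comeager in $\KK$, because the perfect sets are comeager in $K(2^\omega)$ (see Exercise 8.8 in \cite{kechris}). For $n\in\omega$, define
$$
R_n=\{(p,q)\in\KK\times\KK:[p]\times[q]\subseteq G'_n\}.
$$
By compactness, if $(p,q)\in R_n$ then there are open sets $V_k\supseteq p(k)$ and $V'_k\supseteq q(k)$, all but finitely many equal to $2^\omega$, such that $\prod_kV_k\times\prod_kV'_k\subseteq G'_n$. Hence $R_n$ is open.

Next, we will show that $R_n$ is dense. Let $\UU,\VV\subseteq\KK$ be non-empty and open. Given $m,\ell\geq 1$, let $\Omega=(2^\omega)^{m\times\ell}\times(2^\omega)^{\omega\setminus m}$, and define a continuous function $\theta:\Omega\longrightarrow\KK$ by
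$$
\theta(v,w)(k)=
\begin{cases}
\{v(k,j):j\in\ell\}&\textrm{if }k<m,\\
\{w(k)\}&\textrm{if }k\geq m.
\end{cases}
$$
Since the finite sets are dense in $K(2^\omega)$, we can choose $m$ and $\ell$ so large that $\theta^{-1}[\UU]$ and $\theta^{-1}[\VV]$ are both non-empty.

For $s:m\longrightarrow\ell$, let $\pi_s:\Omega\longrightarrow C$ be the projection given by $\pi_s(v,w)(k)=v(k,s(k))$ for $k<m$ and $\pi_s(v,w)(k)=w(k)$ for $k\geq m$. Each $\pi_s$ is continuous and open, and $[\theta(y)]=\{\pi_s(y):s\in{}^m\ell\}$ for every $y\in\Omega$. Therefore
$$
(\theta\times\theta)^{-1}[R_n]=\bigcap_{s,s'\in{}^m\ell}(\pi_s\times\pi_{s'})^{-1}[G'_n]
$$
is a finite intersection of dense open sets. So it meets $\theta^{-1}[\UU]\times\theta^{-1}[\VV]$, which shows that $R_n$ meets $\UU\times\VV$.

By the theorem of Mycielski and Kuratowski, there are $p_t\in\KK$ for $t\in 2^\omega$ such that each $[p_t]$ is a cube and $(p_t,p_u)\in R_n$ whenever $t\neq u$ and $n\in\omega$. Let $K_t$ be the image of $[p_t]$ under $f$.
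\end{proof}

\begin{corollary}\label{independence}
Erd\H{o}s's conjecture follows from $\CPA$. If ZFC is consistent, then it neither proves nor refutes the conjecture. The same is true of the restriction of the conjecture to subsets of the plane.
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{easy} and Theorem \ref{main} with $X=M$. On the other hand, the plane set of \cite{rudin} is a counterexample under $\CH$.
\end{proof}

Rudin's set is widely connected by Proposition \ref{easy}, and it has only $\cccc$ connected subsets. In the Sacks model, the situation is as different as it can be.

\begin{corollary}
Assume $\CPA$. Then every widely connected space has $2^\cccc$ pairwise non-homeomorphic connected subsets.
\end{corollary}
\begin{proof}
Let $A\subseteq M$ be a removable set of size $\cccc$. Since $M\setminus A$ is connected and dense, all of its $2^\cccc$ supersets in $M$ are connected. A separable space admits at most $\cccc$ continuous functions into $M$, so each homeomorphism type occurs at most $\cccc$ times among them.
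\end{proof}

\begin{question}
Is Erd\H{o}s's conjecture consistent with $\cccc>\omega_2$?
\end{question}

\begin{question}
Is it consistent that every non-degenerate connected metrizable space, separable or not, has a non-degenerate connected subset whose complement has size at least $\cccc$?
\end{question}

\section{Martin's Axiom}

If we only ask for an uncountable complement, the category argument can be replaced by a forcing argument. The poset below is in the spirit of those used to build homeomorphisms of $2^\omega$ by Baldwin and Beaudoin (see Lemma 3.1 in \cite{baldwin}) and by Medini and Milovich (see Lemma 22 in \cite{medinimilovich}).

\begin{theorem}\label{ma}
Assume $\MAs+\neg\CH$. Then every $X\subseteq M$ of size $\cccc$ has an uncountable removable subset.
\end{theorem}
\begin{proof}
We can assume that $X\subseteq Y_0$. Let $S$ and $\PP_n$ for $n\in\omega$ be given by Lemma \ref{fodor}. Choose pairwise disjoint $S_\alpha\subseteq S$ of size $\omega_1$ and distinct $r_\alpha\in 2^\omega$, for $\alpha\in\omega_1$. Let $S'=\bigcup_{\alpha\in\omega_1}S_\alpha$, and set $\varphi(x)=r_\alpha$ for $x\in S_\alpha$.

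Let $\HH_n$ be the set of all halves of members of $\PP_n$. This is a countable set of pieces of $Y_n$. Define an \emph{$n$-labeling} to be a function $s$ from a finite pairwise disjoint subfamily of $\HH_n$ into ${}^n2$. We will say that $s$ \emph{captures} $x\in S'$ if $x\in P$ and $s(P)=\varphi(x)\upharpoonright n$ for some $P\in\dom(s)$.

By Lemma \ref{keyma}, there are $n$-labelings $s_n$ for $n\in\omega$ and a function $m:S'\longrightarrow\omega$ such that $s_n$ captures $x$ whenever $n\geq m(x)$. For each $\alpha$, choose an uncountable $A_\alpha\subseteq S_\alpha$ on which $m$ has a constant value $m_\alpha$.

Let $\alpha\neq\beta$, and let $n\geq m_\alpha,m_\beta$ be large enough that $r_\alpha\upharpoonright n\neq r_\beta\upharpoonright n$. Then any $x\in A_\alpha$ and $y\in A_\beta$ belong to distinct members of $\dom(s_n)$. By Lemma \ref{pieces}(\ref{disjoint}), the piece $\Delta_n(x,y)$ depends only on these two members. So $A_\alpha$ and $A_\beta$ are finitely split in $Y_n$. Hence $\{A_\alpha:\alpha\in\omega_1\}$ is independent, and Theorem \ref{criterion} applies.
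\end{proof}

\begin{lemma}\label{keyma}
Assume $\MAs+\neg\CH$. In the notation of the above proof, there are $n$-labelings $s_n$ for $n\in\omega$ such that every $x\in S'$ is captured by $s_n$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
Let $\PPP$ be the set of all pairs $p=(s^p,E^p)$ that satisfy the following requirements for some $n_p\in\omega$.
\begin{itemize}
\item $s^p=(s^p_n:n<n_p)$, where each $s^p_n$ is an $n$-labeling.
\item $E^p$ is a finite subset of $S'$ with at least two elements.
\end{itemize}
Declare $q\leq p$ if $s^q$ extends $s^p$, $E^q\supseteq E^p$, and $s^q_n$ captures every element of $E^p$ whenever $n_p\leq n<n_q$. There are countably many possible first coordinates, and finitely many conditions with the same first coordinate have a common extension. So $\PPP$ is $\sigma$-centered.

For $x\in S'$, the set $D_x=\{p\in\PPP:x\in E^p\}$ is clearly dense. We claim that $D_\ell=\{p\in\PPP:n_p\geq\ell\}$ is dense for every $\ell\in\omega$. It is enough to lengthen a given $p$ by one step, so let $n=n_p$. Given $x\in E^p$, consider the halves containing $x$ of the pieces $\Delta_n(x,y)$, where $y\in E^p\setminus\{x\}$. They form a finite chain by Lemma \ref{pieces}(\ref{chain}). Let $P_x\in\HH_n$ be the smallest of them. For $x\neq y$, the sets $P_x$ and $P_y$ lie in opposite halves of $\Delta_n(x,y)$, so they are disjoint. Thus $P_x\mapsto\varphi(x)\upharpoonright n$ is an $n$-labeling that captures every element of $E^p$, and we can append it to $s^p$.

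Since $|S'|=\omega_1<\cccc$, there is a filter $G\subseteq\PPP$ that meets every $D_x$ and every $D_\ell$. Let $(s_n:n\in\omega)=\bigcup_{p\in G}s^p$. If $p\in G\cap D_x$, then $s_n$ captures $x$ for every $n\geq n_p$.
\end{proof}

Together with Proposition \ref{easy}, Theorem \ref{ma} gives the following.

\begin{corollary}\label{norudin}
Assume $\MAs+\neg\CH$. Then every non-degenerate connected space has a non-degenerate connected subset with uncountable complement.
\end{corollary}

\begin{question}
Does the conclusion of Corollary \ref{norudin} follow from $\neg\CH$ alone? In particular, does it hold in the Cohen model or in the random model?
\end{question}

\begin{thebibliography}{99}

\bibitem{baldwin} S. Baldwin, R. E. Beaudoin. Countable dense homogeneous spaces under Martin's axiom. \emph{Israel J. Math.} 65 (1989), 153--164.

\bibitem{cpa} K. Ciesielski, J. Pawlikowski. \emph{The Covering Property Axiom, CPA. A combinatorial core of the iterated perfect set model.} Cambridge Tracts in Mathematics 164, Cambridge University Press, 2004.

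\bibitem{engelking} R. Engelking. \emph{General topology.} Revised edition, Heldermann, 1989.

\bibitem{erdos} P. Erd\H{o}s. Some remarks on connected sets. \emph{Bull. Amer. Math. Soc.} 50 (1944), 442--446.

\bibitem{gruenhage} G. Gruenhage. Spaces in which the nondegenerate connected sets are the cofinite sets. \emph{Proc. Amer. Math. Soc.} 122 (1994), 911--924.

\bibitem{jech} T. Jech. \emph{Set theory.} Third millennium edition, Springer, 2003.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{lipham} D. S. Lipham. Widely-connected sets in the bucket-handle continuum. \emph{Fund. Math.} 240 (2018), 161--174.

\bibitem{medinimilovich} A. Medini, D. Milovich. The topology of ultrafilters as subspaces of $2^\omega$. \emph{Topology Appl.} 159 (2012), 1318--1333.

\bibitem{miller} A. W. Miller. Mapping a set of reals onto the reals. \emph{J. Symbolic Logic} 48 (1983), 575--584.

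\bibitem{rudin} M. E. Rudin. A connected subset of the plane. \emph{Fund. Math.} 46 (1958), 15--24.

\bibitem{swingle} P. M. Swingle. Two types of connected sets. \emph{Bull. Amer. Math. Soc.} 37 (1931), 254--258.

\end{thebibliography}

\end{document}
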